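\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\HT}{HT}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
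\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Ainf}{A_{\inf}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Large Galois image for every noncongruence piece\\ of a Scholl representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be any subgroup of finite index in $\SL_2(\Z)$ and $p$ any prime. We consider the noncongruence part of the $p$-adic Galois representation that Scholl attached to the cusp forms of weight $k$ for $\Gamma$. We prove that on each of its subrepresentations $W$ the Galois group spans an algebra of dimension at least $c(\dim W)^2$, where $c>0$ is independent of $k$, of $W$ and of the base field. Hence its subrepresentations of modular or CM type span a space of bounded dimension, and it has $O(\log k)$ direct summands.
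\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}

Fix a prime $p$ and a subgroup $\Gamma\subseteq\SL_2(\Z)$ of finite index, and let $\Gamma^c$ be the smallest congruence subgroup containing $\Gamma$. For $k\ge2$, the parabolic cohomology
\[
W_k(\Gamma):=H^1_{\mathrm{par}}(\Gamma,\Sym^{k-2}\Q_p^2)
\]
carries an action of $\Gal(\Qb/K)$, for any number field $K$ over which we have a model of the modular curve \cite{Sch85}. Two models give the same action on an open subgroup. We take $K$ large enough for the map to the curve of $\Gamma^c$ to be defined over it, and we study the \emph{noncongruence part}
\[
W_k^{\nc}(\Gamma):=\ker\bigl(W_k(\Gamma)\xrightarrow{\ \mathrm{trace}\ }W_k(\Gamma^c)\bigr).
\]
If $\Gamma\neq\Gamma^c$, its dimension grows linearly with $k$ for at least one parity of $k$.

Hecke operators cut $W_k(\Gamma^c)$ into pieces of dimension two. On the noncongruence part, the Hecke operators away from the level are zero, by theorems of Serre, Thompson and Berger \cite{Tho,Ber}. This does not exclude other symmetries, and many noncongruence examples do split into modular or CM pieces \cite{ALLL}, some of them of arbitrarily large dimension \cite{LLL}. Such pieces give rise to three-term congruences of the kind discovered by Atkin and Swinnerton-Dyer \cite{ASD}. They are regarded as exceptional (see \cite[\S2.3]{LL}), and one would like to know how much of $W_k^{\nc}(\Gamma)$ they can account for. The closest earlier result that we know is due to Scholl \cite{Sch06}. For particular groups $\Gamma$, he obtained representations of arbitrarily large dimension with open image in the symplectic similitudes, using a principal nilpotent element in the monodromy.

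Our main theorem holds for all $\Gamma$ and all $p$.

\begin{thm}[\S\ref{sec:proofs}]\label{thm:main}
There is a constant $c=c(\Gamma,p)>0$ with the following property. For all $k\ge2$, all $K$ as above, and every $\Gal(\Qb/K)$-stable subspace $W\subseteq W_k^{\nc}(\Gamma)$, the image of $\Q_p[\Gal(\Qb/K)]$ in $\End(W)$ has dimension at least $c\,(\dim W)^2$.
\end{thm}

The exponent $2$ is the largest possible. For subrepresentations of $W_k(\Gamma^c)$ the same algebra has dimension at most $2\dim W$.

\begin{corollary}\label{cor:main}
Let $k$ and $K$ be arbitrary.
\begin{enumerate}[(i)]
\item For every $d\geq1$, the sum of all subrepresentations of $W_k^{\nc}(\Gamma)\otimes\Qb_p$ of dimension at most $d$ has dimension at most $d/c$.
\item A direct sum of nonzero subrepresentations of $W_k^{\nc}(\Gamma)\otimes\Qb_p$ has $O_{\Gamma,p}(\log k)$ terms.
\end{enumerate}
\end{corollary}

By (i) with $d=2$, the subrepresentations which become modular or CM over some number field span a space of bounded dimension. By (ii), a commutative semisimple algebra of algebraic correspondences acting faithfully on $W_k^{\nc}(\Gamma)$ has dimension $O(\log k)$, so nothing can play the role of the Hecke algebra.

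We first prove a result in weight two. After shrinking $\Gamma$, the curves $Y_n$ of the groups $\Gamma\cap\Gamma(p^n)$ have models over a single number field $F$ (see \S\ref{sec:homology}). If $\Gamma\neq\Gamma^c$, the noncongruence part of $H^1(Y_n,\Qb_p)$ has dimension of order $p^{3n}$.

\begin{thm}[\S\ref{sec:torsion}]\label{thm:two}
Fix $d\ge1$. The Jordan--H\"older constituents of dimension at most $d$ of the noncongruence part of $H^1(Y_n,\Qb_p)$, as a representation of $\Gal(\Qb/F)$, have total dimension $O(p^{2n})$.
\end{thm}

Our results have two limitations. For $k>2$ the representation $W_k(\Gamma)$ is expected to be semisimple, but this is not known, and Corollary~\ref{cor:main} concerns subrepresentations, not arbitrary subquotients. Also, we expect that $O(\log k)$ can be replaced by $O(1)$, but we do not prove it.

\subsection{Outline of the article}

Section~\ref{sec:prelim} introduces the noncongruence part $M^\circ$ of completed homology, which is a module over an Iwasawa algebra $\Lambda$. The central result is Theorem~\ref{thm:torsion}: a quotient of $M^\circ$ on which the Galois action satisfies a standard polynomial identity is $\Lambda$-torsion.

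In Section~\ref{sec:structure} we suppose that this fails. We obtain a module $N$ with an action of a commutative ring $R$, which behaves like a big Hecke algebra, and we show that the special fibre of $N$ has Gelfand--Kirillov dimension at most one. The shape of this bound comes from \cite{BHHMS1}. The relation between the Sen and Casimir operators is familiar from \cite{DPS,Pan}, and the idea of using the symbols of the Casimir operator at several radii is due to Sorgdrager \cite{Sor}. We then microlocalise, as in \cite{BHHMS2}.

In Section~\ref{sec:fourier} we deduce that the Fourier coefficients on $N$ are generated over $R$ by finitely many of them. We use $q$-expansions with values in a period ring, in the spirit of the Kirillov models of Colmez and Colmez--Wang \cite{Col,CW}. This finiteness contradicts the independence of the translates of a noncongruence form. As in \cite{Tho,Ber,CDT}, that independence rests on the congruence subgroup property for $\SL_2(\Z[1/p])$.

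In Section~\ref{sec:weight} we pass to large weight by embedding $\Lambda$ in a skew field of $p$-adic differential operators. Embeddings of this kind appear in \cite{AW}, and Fu \cite{Fu} used them to bound multiplicities of Bianchi forms.

\section{Preliminaries}\label{sec:prelim}

We write $C$ for the completion of $\Qb_p$, and $Q^\vee$ for the Pontryagin dual of a compact module $Q$. Homomorphisms out of compact modules are continuous. The cyclotomic character $\chi_{\mathrm{cyc}}$ has Hodge--Tate weight $1$. We denote by $S_{2d}$ the standard polynomial of degree $2d$. It vanishes on $n\times n$ matrices over a nonzero commutative ring if and only if $n\le d$ (Amitsur--Levitzki).

\subsection{The Iwasawa algebra}

Let $G_n:=\ker(\SL_2(\Z_p)\to\SL_2(\Z/p^n))$. Fix $e\ge4$ and put $G:=G_e$ and $\Lambda:=\Z_p[\![G]\!]$. Set
\[
g_1:=\mat{1}{p^e}{0}{1},\quad g_2:=\mat{1+p^e}{0}{0}{(1+p^e)^{-1}},\quad g_3:=\mat{1}{0}{p^e}{1},\qquad b_i:=g_i-1 .
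\]
Then $\Lambda$ is a noetherian local domain with topological basis $b_1^ib_2^jb_3^l$. Its maximal ideal is denoted by $J$, and $\gr_J\Lambda$ is the commutative polynomial ring over $\F_p$ on the symbols of $p,b_1,b_2,b_3$. By \cite{Har}, a finitely generated $\Lambda$-module $Q$ satisfies
\begin{equation}\label{eq:harris}
\dim\Hom(Q,\Q_p)^{G_n}=\rk(Q)\,[G:G_n]+O(p^{2n}).
\end{equation}

For a character $\chi$ of $1+p^e\Z_p$, let $G$ act on functions of $z$ by
\begin{equation}\label{eq:action}
(gf)(z)=\chi(cz+d)\,f\Bigl(\frac{az+b}{cz+d}\Bigr),\qquad g^{-1}=\mat abcd .
\end{equation}
Taking $\chi(t)=t^k$ and polynomials of degree at most $k$, we get $V_k\cong\Sym^k\Q_p^2$. Taking $\chi$ of finite order and conductor $p^n$, with $n>2e$, and $\Qb_p$-valued functions on $p^e\Z_p/p^{n-e}\Z_p$, we get a representation $\tau_\chi$ of $G/G_n$.

\begin{lemma}\label{lem:tau}
Each $\tau_\chi$ is irreducible. A nonzero $\lambda\in\Lambda$ annihilates only finitely many $\tau_\chi$.
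\end{lemma}
\begin{proof}
The representation $\tau_\chi$ is induced from a character of the stabiliser of $0$. Let $z\in p^e\Z_p\setminus p^{n-e}\Z_p$. Choose $a\in1+p^e\Z_p$ with $a^2\in1+p^ez\Z_p$ and $\chi(a^2)\ne1$, and put $c=(a-a^{-1})/z$. The matrix $\mat a0c{a^{-1}}\in G$ fixes $0$ and $z$, with automorphy factors $a^{-1}$ and $a$. So Mackey's criterion gives irreducibility.

Polynomial functions are dense in the continuous functions on $G$, so $\lambda V_k\ne0$ for some $k$. Hence, for some $z\in p^e\Z_p$, the image of the measure $\lambda$ under $g\mapsto(cz+d,\frac{az+b}{cz+d})$ is nonzero. There is then a locally constant $f$ such that $\chi\mapsto(\lambda f)(z)$ is the Mellin transform of a nonzero measure on $1+p^e\Z_p$. Such a transform has finitely many zeros.
\end{proof}

\subsection{Completed homology}\label{sec:homology}

Let $\Gamma_*$ be the normal core of $\Gamma$ in $\SL_2(\Z)$. Choose $B$, divisible by $p^4$, with $\Gamma(B)\subseteq\Gamma_*^c$. Then $\Gamma':=\Gamma_*\cap\Gamma(B)$ has congruence closure $\Gamma(B)$. Since $\Gamma^c=\Gamma\cdot\Gamma(B)$, restriction embeds $W_k^{\nc}(\Gamma)$ in $W_k^{\nc}(\Gamma')$. \emph{We therefore assume from now on that $\Gamma$ is normal in $\SL_2(\Z)$, that $\Gamma^c=\Gamma(B)\neq\Gamma$, and that $e:=v_p(B)\ge4$.} Thus $\Gamma$ is free and dense in $G$. Put $H:=\Gamma(B)/\Gamma$.

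For $n\ge e$, let $Y_n$ be the open modular curve of $\Gamma\cap\Gamma(p^n)$, with compactification $X_n$, and let $Y:=Y_e$. Choose a number field $F\supseteq\Q(\mu_{pB})$ over which the $H$-cover $Y\to Y(B)$, the cusps, and the $q$-expansions at the cusps are defined. Put $\cG:=\Gal(\Qb/F)$.

The universal elliptic curve gives a homomorphism $\pi_1(Y(B)_F)\to1+p^e\mathrm M_2(\Z_p)$. Dividing it by the square root of its determinant, we obtain a homomorphism to $G$. The resulting map $\pi_1(Y(B)_F)\to H\times G\times\cG$ is onto. It defines models over $F$ of all the $Y_n$, and commuting actions of $H$, $G$ and $\cG$ on
\[
M:=\varprojlim_nH_1(Y_n,\Z_p)=H_1(\Gamma,\Lambda),\qquad M^\circ:=M\big/\bigl(\textstyle\sum_{\eta\in H}\eta\bigr)M .
\]
We use the following facts.
\begin{enumerate}[(a)]
\item $M$ is finitely generated over $\Lambda$. The image of $\cG$ in $\mathrm{Aut}_\Lambda(M)$ is virtually pro-$p$ and unramified almost everywhere, hence topologically finitely generated.
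\item By Lazard's comparison theorem and Whitehead's lemmas, $H^i(G_n,V_k)=0$ for $i=1,2$. So $\Hom_G(M,V_k)=H^1(Y,V_k)$ and $\Hom(M,\Q_p)^{G_n}=H^1(Y_n,\Q_p)$. Replacing $M$ by $M^\circ$ gives the noncongruence parts. In particular, a twist of $W_{k+2}^{\nc}(\Gamma)$ by a character embeds in $\Hom_G(M^\circ,V_k)$.
\item By the $p$-adic Eichler--Shimura decomposition \cite{Sch85,Fal87} and our normalisation, the Sen operator $\Theta$ on the dual of $\Hom_G(M,V_k)$ is semisimple, with eigenvalues in $\{-k/2,\,1+k/2\}$. Thus $(2\Theta-1)^2=(k+1)^2$.
\item We enlarge $F$ so that $\cG$ acts trivially on $M/J^2M$. Then $\cG$ acts trivially modulo $p^2$ on the lattice $\Hom_G(M,\Sym^k\Z_p^2)$, for every $k$. Its image therefore has connected Zariski closure, and all open subgroups of $\cG$ span the same algebra.
\end{enumerate}

\subsection{The congruence kernel}

Let $\widehat{\mathbf G}$ be the completion of $\SL_2(\Q)$ with respect to the subgroups of finite index of $\SL_2(\Z)$. It acts smoothly on the space of all modular forms of weight two, and it sits in an exact sequence
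\[
1\to\cC\to\widehat{\mathbf G}\to\SL_2(\mathbb A_f)\to1 .
\]

\begin{lemma}\label{lem:kernel}
A nontrivial irreducible smooth complex representation $\sigma$ of $\cC$ has compact stabiliser in $\SL_2(\Q_p)$.
\end{lemma}
\begin{proof}
The stabiliser is open. If it is not compact, it is all of $\SL_2(\Q_p)$ by \cite{Pra}. Suppose so, and choose a compact open $K^p\subseteq\SL_2(\mathbb A_f^p)$ fixing $\sigma$. Let $E$ be the preimage of $\SL_2(\Q_p)\times K^p$ in $\widehat{\mathbf G}$, taken modulo $\ker\sigma$, and let $\Phi:=\cC/\ker\sigma$. A subgroup commensurable with $\SL_2(\Z[1/p])$ is dense in $E$. By the congruence subgroup property \cite{Ser}, the finite group $\Phi$ therefore lies in every open subgroup of finite index of $E$. In particular $\Phi$ lies in its own centraliser, so $\sigma$ is a character.

Let $P\subseteq\widehat{\mathbf G}$ be the preimage of $\SL_2(\Q_p)$. Pushing out $P$ gives a homomorphism from the group of $\SL_2(\Q_p)$-invariant characters of $\cC$ to the group of topological central extensions of $\SL_2(\Q_p)$ by $\Q/\Z$. This homomorphism is injective. Indeed, if $\sigma$ is in the kernel, then it extends to a character of $P$. The quotient of $E$ by the closed commutator subgroup of $P/\ker\sigma$ is then a profinite group containing $\Phi$, so $\Phi=1$.

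Conjugation by an element above $\SL_2(\mathbb A_f^p)$ preserves $P$ and induces the identity on $\SL_2(\Q_p)$. So it fixes the class of the pushout, and hence it fixes $\sigma$. Thus $\sigma$ defines a central extension of $\SL_2(\mathbb A_f)$ which splits over $\SL_2(\Q)$. As the real place is omitted, such an extension is trivial \cite{Moo}. So $\sigma$ extends to a character of $\widehat{\mathbf G}$. This character is trivial on the dense perfect subgroup $\SL_2(\Q)$, a contradiction.
\end{proof}

Let $\mathcal M^\circ$ be the space of forms of weight two, for the groups $\Gamma\cap\Gamma(p^n)$, which are killed by $\sum_{\eta\in H}\eta$.

\begin{corollary}\label{cor:indep}
There is an integer $j_0\ge0$ with the following property. If $\gamma_1,\dots,\gamma_s\in\SL_2(\Z[1/p])$ satisfy $p^{j_0}\gamma_i\gamma_{i'}^{-1}\notin\mathrm M_2(\Z)$ for $i\ne i'$, then the sum $\sum_i\mathcal M^\circ|\gamma_i$ is direct.
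\end{corollary}
\begin{proof}
The group $\cC$ surjects onto $H$, and it acts on $\mathcal M^\circ$ through the finite set $\Sigma$ of nontrivial irreducible representations of $H$. This set is stable under $\SL_2(\widehat\Z)$. By Lemma~\ref{lem:kernel}, the $\gamma\in\SL_2(\Z[1/p])$ with $\Sigma^\gamma\cap\Sigma\ne\emptyset$ are bounded in $\SL_2(\Q_p)$. So for large $j_0$ the spaces $\mathcal M^\circ|\gamma_i$ have no $\cC$-constituent in common.
\end{proof}

\section{On the structure of Galois-finite modules}\label{sec:structure}

\subsection{Three hypotheses}\label{sec:hyp}

Let $A$ be the image of $\Z_p[\cG]$ in $\End_\Lambda(M^\circ)$, and let $I_d\subseteq A$ be the two-sided ideal generated by the values of $S_{2d}$.

Let $R=\Z_p[\![t_1,\dots,t_\ell]\!]$, with maximal ideal $\fm$. We consider compact $R[\![G]\!]$-modules $N$, with a commuting continuous action of $\cG$, such that:
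\begin{enumerate}[(i)]
\item $N$ is nonzero, finitely generated and torsion-free over $\Lambda$, and $N=R\,\beta(M^\circ)$ for some $\Lambda[\cG]$-linear map $\beta\colon M^\circ\to N$;
\item every nonzero $\Lambda[\cG]$-submodule of $N$ has the same rank as $N$;
\item the image $\mathcal B$ of $R[\cG]$ in $\End_\Lambda(N)$ is a finite $R$-module.
\end{enumerate}

\begin{prop}\label{prop:reduction}
If $M^\circ/I_dM^\circ$ has positive rank, then there are $R$ and $N$ satisfying \textup{(i)--(iii)}.
\end{prop}
\begin{proof}
Let $M'$ be a nonzero $\Lambda$-torsion-free $\Lambda[\cG]$-quotient of $M^\circ/I_dM^\circ$ of least rank. It satisfies (ii). Let $A'\subseteq\End_\Lambda(M')$ be the $\Z_p$-algebra generated by finitely many topological generators of the image of $\cG$ and their inverses. By (ii), $A'$ is prime, and its nonzero central elements act invertibly on $\mathrm{Frac}(\Lambda)\otimes_\Lambda M'$.

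As $A'$ satisfies $S_{2d}$, the theory of trace rings \cite[\S13.9]{MR} applies. It provides $z_1,\dots,z_\ell$ in the fraction field of the centre of $A'$, and a nonzero central $z_0\in A'$, such that $A'[z_1,\dots,z_\ell]$ is finite over $\Z_p[z_1,\dots,z_\ell]$ and $z_0A'[z_1,\dots,z_\ell]\subseteq A'$.

Put $N':=\Z_p[z_1,\dots,z_\ell]z_0M'\subseteq M'$. Since $N'/JN'$ is finite, some monic polynomial in $z_i$ maps $N'$ into $JN'$. Let $t_i$ act by this polynomial. This makes $N'$ an $R$-module. The $R$-algebra generated by $A'$ and the $z_i$ in $\End_\Lambda(N')$ is finite over $R$, hence closed, hence contains the image of $\cG$. Now take $N:=Rz_0M'$, and let $\beta$ be induced by $z_0$.
\end{proof}

\emph{Until \S\ref{sec:torsion}, we fix $R$ and $N$ satisfying \textup{(i)--(iii)}.}

\subsection{The Casimir operator}

We use Sen's theorem \cite{Sen} in the following form. Let $L/\Q_p$ be finite, let $\mathbf B$ be a Banach $\Q_p$-algebra, and let $\Gal(\Qb_p/L)\to\mathbf B^\times$ be a continuous homomorphism. Then there is a Sen element $\Theta\in C\hot\mathbf B$. It is functorial in $\mathbf B$, and it is the usual Sen operator when $\mathbf B$ is a matrix algebra. In particular, for norm-continuous actions on Banach spaces, $\Theta$ commutes with continuous equivariant maps: take for $\mathbf B$ the algebra of pairs of endomorphisms which the map intertwines. We apply this to a decomposition group of $\cG$ above $p$.

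\begin{prop}\label{prop:GK}
We have $\dim_{\F_p}N/(\fm N+J^nN)=O(n)$.
\end{prop}
\begin{proof}
\textbf{Step 1.} We compare the Sen and Casimir operators.

For $r\in p^{\Q}$ with $p^{-1/(p-1)}<r<1$, let $D_r$ be the completion of $\Lambda[1/p]$ for the Gauss norm with $|b_i|=r$. It is noetherian and flat over $\Lambda$ \cite[\S4]{ST}. It contains
\[
\mathsf e=\frac{\log g_1}{p^e},\quad \mathsf h=\frac{\log g_2}{\log(1+p^e)},\quad \mathsf f=\frac{\log g_3}{p^e},\qquad \Omega:=(\mathsf h-1)^2+4\mathsf e\mathsf f,
\]
and $\Omega$ acts on $V_k$ by $(k+1)^2$.

An element of $D_r$ which kills every $V_k$ is zero. Indeed, it is a continuous linear form on the Tate algebra in the coordinates $y_i$ of $g_1^{y_1}g_2^{y_2}g_3^{y_3}$, and its coefficients are its values on the binomial polynomials. Polynomials in the matrix entries are dense in this Tate algebra, because three of the entries of $p^{-e}(g-1)$ are congruent to $y_1,y_2,y_3$ modulo $p$.

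As $N$ embeds in a free module, $N_r:=D_r\otimes_\Lambda N$ therefore embeds in $\prod_k\Hom_G(N,V_k)^*\otimes V_k$. The Galois action on $N_r$ is norm-continuous, since elements near $1$ act trivially on $N/J^nN$. By (i), $N$ is a $\Lambda[\cG]$-quotient of a finite power of $M$. So fact (c) of \S\ref{sec:homology} gives
\begin{equation}\label{eq:sen}
(2\Theta-1)^2=\Omega\quad\text{on }C\hot N_r .
\end{equation}

\textbf{Step 2.} We choose weights for the $b_i$.

Put $\lambda(s):=\min_{j\ge0}(p^js-j)$. If $b$ has valuation $s$, then $\lambda(s)$ is the least valuation of a term of $\log(1+b)$. It is attained by a single term unless $(p-1)s\in p^{\Z}$. For small $s$ we have $\lambda(ps)=\lambda(s)+1$.

Take first $(w_1,w_2,w_3)=(1,\,p^{1/2+v_p(2)},\,p)$, and put
\[
\delta(s):=2\lambda(sw_2)-\lambda(sw_1)-\lambda(sw_3)-v_p(4)=2\lambda(s\sqrt p)-2\lambda(s)-1 .
\]
For small $s$ we have $\delta(s\sqrt p)=-\delta(s)$, and $\delta(s)=\frac2{\sqrt p+1}-1\ne0$ if $(p-1)s\in p^{\Z}$. So $\delta$ takes both signs. Now perturb the $w_i$ slightly, so that they become linearly independent over $\Q$. There are still small $s_+$ and $s_-$ with $\pm\delta(s_\pm p^{-j})>0$ for all $j\ge0$, and we may assume that no $(p-1)s_\pm w_i$ lies in $p^{\Z}$.

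Give $b_i$ the valuation $sw_i$. Then $\Omega$ has a unique term of least valuation. For $s=s_+p^{-j}$ its monomial has the form $b_1^{a_1}b_3^{a_3}$, and for $s=s_-p^{-j}$ it has the form $b_2^{a_2}$. In both cases its valuation tends to $-\infty$ as $j\to\infty$.

\textbf{Step 3.} We construct a standard basis for $N$.

Put $\cR:=R[\![G]\!]$ and write $N=\cR^g/\fa$, with basis vectors $\mathbf e_i$ of $\cR^g$. A \emph{monomial} is an element $\mu=t^\alpha b_1^{n_1}b_2^{n_2}b_3^{n_3}\mathbf e_i$. Choose positive reals $u_1,\dots,u_\ell,\eta_1,\dots,\eta_g$ which, together with the $w_j$, are linearly independent over $\Q$. Put $u(\mu)=\sum u_j\alpha_j$ and $w(\mu)=\eta_i+\sum w_jn_j$.

The \emph{initial monomial} of a nonzero $\sum c_\mu\mu$ is the $\mu$ for which $(v_p(c_\mu),u(\mu),w(\mu))$ is lexicographically least. By Dickson's lemma there are $f_1,\dots,f_m\in\fa$, with initial monomials $\mu_1,\dots,\mu_m$, such that the initial monomial of each nonzero element of $\fa$ is divisible by some $\mu_i$. As $N$ has no $p$-torsion, we may assume that $\mu_i$ has coefficient $1$ in $f_i$. Call a monomial \emph{standard} if no $\mu_i$ divides it.

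Fix $\varepsilon>0$ with $\varepsilon u(\mu_i)<1/2$ for all $i$. For small $s>0$ put
\[
v_s\Bigl(\sum c_\mu\mu\Bigr):=\min_\mu\bigl(v_p(c_\mu)+\varepsilon u(\mu)+s\,w(\mu)\bigr),
\]
and define $v_s$ on $\cR$ in the same way. For small $s$, the term $\mu_i$ is the only term of least valuation in $f_i$. The commutators of the $g_i$ lie in $G_{2e}$, and $p^ew_i>w_j+w_l$ for all $i,j,l$. Hence, for small $s$, reordering a product of monomials only creates terms of larger valuation.

We can therefore divide any $f\in\cR^g$ by the $f_i$. Take a term of least valuation. If it is standard, move it to the remainder; if not, cancel it by a multiple of some $f_i$. Only terms of larger valuation are created, so the process converges. It shows that $f$ is congruent modulo $\fa$ to a series of standard monomials. If $f\in\fa$, this series is zero. Consequently:
\begin{equation}\label{eq:lead}
\text{if $f\in\fa[1/p]$ has a unique term of least valuation, then this term is not standard.}
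\end{equation}

\textbf{Step 4.} We bound $\Omega$ independently of $s$.

Let $\widehat N_s$ be the separated completion of $N[1/p]$ for the quotient seminorm defined by $v_s$. Choose a surjection from a finite free $R$-module onto $\mathcal B$, and let $\widehat{\mathcal B}$ be the separated completion of $\mathcal B[1/p]$ for the corresponding quotient seminorm. This is a Banach algebra which does not depend on $s$.

Elements of $\mathcal B$ are $\cR$-linear, so they act on $\widehat N_s$ with norm at most $1$. Thus $\widehat{\mathcal B}\to\End(\widehat N_s)$ has norm at most $1$. The Sen operator on $\widehat N_s$ comes from $C\hot\widehat{\mathcal B}$, so its norm is bounded independently of $s$. For $r$ close to $1$ there is a continuous map $N_r\to\widehat N_s$ with dense image. By \eqref{eq:sen}, the norm of $\Omega$ on $\widehat N_s$ is bounded independently of $s$.

So $\Omega\mathbf e_i$ differs from an element of $\fa[1/p]$ by a series whose valuation is bounded below independently of $s$. Take $s=s_\pm p^{-j}$ with $j$ large. By Step~2 and \eqref{eq:lead}, there are $a_1,a_2,a_3$ such that no $b_1^{a_1}b_3^{a_3}\mathbf e_i$ and no $b_2^{a_2}\mathbf e_i$ is standard. Hence there are $O(n)$ standard monomials with $\alpha=0$ and $n_1+n_2+n_3<n$. They span $N/(\fm N+J^nN)$.
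\end{proof}

\subsection{Microlocalisation}\label{sec:micro}

Call a finitely generated $\Lambda$-module $Q$ \emph{small} if it is killed by a power of $p$ and $\dim J^nQ/J^{n+1}Q$ is bounded. Small modules are closed under subquotients and extensions. By Proposition~\ref{prop:GK}, every $N/\fm^lN$ is small.

Let $g\in G$ be an $\SL_2(\Z)$-conjugate of $g_1$, and let $x$ be the symbol of $g-1$. Microlocalisation at $x$ \cite[Ch.~IV]{LvO} is an exact functor $Q\mapsto D_g(Q)$ on finitely generated $\Lambda$-modules. The $\Lambda$-module $D_g(Q)$ is filtered and complete, $g-1$ acts invertibly on it, and there is a natural map $Q\to D_g(Q)$ inducing $\gr D_g(Q)=(\gr Q)[1/x]$. If $Q$ is small, the graded pieces of $D_g(Q)$ are finite. The zeroth step of the filtration, which contains the image of $Q$, is then finite over $\Z_p[\![g-1]\!]$.

\begin{lemma}\label{lem:inject}
For some $g$, the map $N\to\varprojlim_lD_g(N/\fm^lN)$ is injective.
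\end{lemma}
\begin{proof}
Consider the three conjugates $g$ which fix the cusps $\infty$, $0$ and $1$. Together with the symbol of $p$, the symbols of the $g-1$ span $J/J^2$. Suppose that the three kernels are nonzero. By (ii), their intersection $N'$ is nonzero.

The image of $N'$ in $N/\fm^lN$ is killed by the three functors $D_g$, so it is finite. By the Artin--Rees lemma for the centrally generated ideal $\fm\cR$, the module $N'/\fm N'$ is finite. So $N'$ is finite over $R$. Then $\Lambda$, which acts faithfully and $R$-linearly on $N'$, satisfies a standard identity. This is impossible, since $\Lambda[1/p]\to\End(V_k)$ is onto for every $k$.
\end{proof}

A change of basis of $\Z^2$ preserves $\Gamma$ and $G$, so we may assume that $g=g_1$. We write $D$ for $D_{g_1}$.

\section{Fourier coefficients}\label{sec:fourier}

Let $h$ be the width of the cusp $\infty$ of $\Gamma$, and put $q=e^{2\pi iz/h}$. The element $\nu:=\mat1{-h}01\in G$ acts on $q$-expansions by $q^r\mapsto e^{2\pi ir}q^r$. Put $E:=\nu-1\in\Lambda$.

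In \S\ref{sec:kummer} and \S\ref{sec:fg} we fix an embedding $\iota\colon\Qb\to\Qb_p$, which we extend to an isomorphism $\mathbb C\cong C$. Let $L$ be the closure of $\iota(F)$ and let $\cG_L\subseteq\cG$ be its absolute Galois group. By the theory of the Tate curve, the action of $\sigma\in\cG_L$ on the coefficients of $q$-expansions is induced by an element $(\delta(\sigma),\sigma)\in G\times\cG$, with $\delta(\sigma)$ diagonal. In these two subsections $\cG_L$ always acts through $\sigma\mapsto(\delta(\sigma),\sigma)$.

\subsection{Kummer theory at the cusp}\label{sec:kummer}

Let $\Ainf=W(\cO_C^\flat)$, with its usual maps $\theta$ and $\varphi$. Let $\epsilon=(e^{2\pi i/p^n})_n$ and $\mu=[\epsilon]-1$, and choose $p^\flat=(p^{1/p^n})_n$. The ring $\Ainf[1/[p^\flat]]$ acts on the space of sequences $C^{\Z}$ through $(\theta\varphi^j)_{j\in\Z}$.

Write $\mathrm{gh}_i$ for the ghost components of a Witt vector, with $\mathrm{gh}_i=0$ for $i<0$. For $n\ge0$ put
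\[
\cW^n:=\bigl\{\bigl(p^{-n}\mathrm{gh}_{j+n}(b)\bigr)_{j\in\Z}\ :\ b\in W(\cO_C)\bigr\}.
\]
The Verschiebung gives inclusions $\cW^n\subseteq\cW^{n+1}$ with torsion-free quotients. For an integer $a\ge0$ put
\[
\cW_a:=[p^\flat]^{-a}\bigcup_n\cW^n\subseteq C^{\Z},\qquad \mathcal I_a:=\mu^{-1}[p^\flat]^{-a}\Ainf\subseteq W(C^\flat).
\]
The module $\cW_a$ is $p$-adically separated, because each $\cW^n$ is separated and saturated.

\begin{lemma}\label{lem:W}
There are $\Ainf$-linear, $\cG_L$-equivariant maps
\[
\cW_a\otimes\Q_p/\Z_p\to\bigl(W(C^\flat)/\mathcal I_a\bigr)(1)\otimes\Q_p/\Z_p ,
\]
compatible with increasing $a$, whose kernels are killed by $\mu$.
\end{lemma}
\begin{proof}
By \cite[\S3]{BMS}, there is a ring homomorphism $\Ainf\to W(\cO_C)$ with ghost components $(\theta\varphi^{i-n})_{i\ge0}$, and it induces $\Ainf/(\varphi^n(\mu)/\mu)\cong W_n(\cO_C)$. So $\cW^n$ is an $\Ainf$-module, $\mu$ kills $\cW^0$, and $\cW^n/\cW^0$ is free over $\Ainf/(\varphi^n(\mu)/\mu)$ on the sequence $e_n=p^{-n}\mathbf 1_{j\ge-n}$.

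We have $e_n=\frac{\varphi^{n+1}(\mu)}{\varphi^n(\mu)}e_{n+1}$. Thus $e_n\mapsto1/\varphi^n(\mu)$ identifies $\cW_0/\cW^0$ with $\bigcup_n\varphi^n(\mu)^{-1}\Ainf/\mathcal I_0$. Modulo any power of $p$, this union is $W(C^\flat)/\mathcal I_0$. The sequence $e_n$ is Galois invariant, while $\sigma(1/\varphi^n(\mu))\equiv\chi_{\mathrm{cyc}}(\sigma)^{-1}/\varphi^n(\mu)$ modulo $\Ainf$. This accounts for the twist. The case of general $a$ follows by multiplying by $[p^\flat]^{-a}$.
\end{proof}

For a smooth rigid curve $U$ over $C$, there is a functorial Hodge--Tate map $\HT\colon H^1(U,\Z_p(1))\to H^0(U,\Omega^1)$. It is bounded if $U$ is affinoid, and it sends the Kummer class of a unit $f$ to $df/f$. If $U$ is proper, its $C$-linear extension has kernel $H^1(U,\cO)(1)$. See \cite[\S3.3]{Sze}.

Let $y\in H^1(Y_n,\Z_p(1))$, and take a closed disc around a cusp with coordinate $u$. The Tate algebra is a principal ideal domain. So on the punctured disc, $y$ is congruent modulo $p^r$ to the Kummer class of a power of $u$ times a unit $f_r\in1+u\cO_C[\![u]\!]$. It follows that $\HT(y)$ has at most simple poles at the cusps, with the same residues as $y$. Thus $\HT(y)$ is a modular form of weight two, and the kernel of the $C$-linear extension of $\HT$ is $H^1(X_n,\cO)(1)$. Write $\HT(y)=\sum_ra_y(r)q^r\,dq/q$. For $m\ge1$ prime to $p$, put
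\[
\ba_m(y):=\bigl(a_y(mp^j)/m\bigr)_{j\in\Z}\in C^{\Z}.
\]
Then $\ba_m$ is $\cG_L$-equivariant, and $\ba_m(\nu y)=[\epsilon]^m\ba_m(y)$.

\begin{lemma}\label{lem:integral}
There is an integer $a_0\ge0$ such that $\ba_m(y)\in\cW_{a_0m}$ for all $n$, $m$ and $y$.
\end{lemma}
\begin{proof}
Choose $a_0\geq1$ such that $q$ is a coordinate on a disc $|q|\le|p^{a_0}|$ in $X_e$. Above it, $X_n$ receives a map from the closed unit disc with coordinate $u=(q/p^{a_0})^{1/p^n}$. The Artin--Hasse exponential identifies the group $1+u\cO_C[\![u]\!]$ with $\prod_{p\nmid m}W(\cO_C)$, which is $p$-adically complete. So the $f_r$ converge to an element $f=(b_m)_m$. Under this identification,
\[
\frac{df}f=\sum_{m,i}m\,\mathrm{gh}_i(b_m)\,u^{mp^i}\,\frac{du}u .
\]
Hence $a_y(mp^j)/m=p^{-a_0mp^j}p^{-n}\mathrm{gh}_{j+n}(b_m)$.
\end{proof}

\subsection{Finite generation}\label{sec:fg}

Choose representatives $m_0$ for the finitely many cosets of $\{a^2:a\in1+p^e\Z_p\}$ in $\Z_p^\times$. For $m$ in the coset of $m_0$, let $\delta_m\in G$ be the diagonal matrix with $\delta_m\nu\delta_m^{-1}=\nu^{m_0/m}$. Its image in $G/G_n$ depends only on $m$ modulo $p^{n+1}$. Using $\beta$ and a basis of $\Z_p(1)$, we regard $\ba_m$ as a function on $\Hom(N,\Q_p)^{G_n}$.

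\begin{prop}\label{prop:fg}
There are $m_1,\dots,m_s$ and elements $z_{m,i}\in R$ such that
\[
\ba_m(\delta_my)=\sum_{i=1}^s\ba_{m_i}(\delta_{m_i}z_{m,i}\,y)
\]
for all $m$ prime to $p$, all $n$, and all $y\in\Hom(N,\Q_p)^{G_n}$.
\end{prop}
\begin{proof}
We may restrict $m$ to the coset of one $m_0$. Let $\nu$ act on $\Ainf$-modules by $[\epsilon]^{m_0}$, and map $\Z_p[\![E]\!]$ to $\Ainf$ by $1+E\mapsto[\epsilon]^{-m_0}$. We have $M^\vee=\varinjlim H^1(Y_n,\Z_p)\otimes\Q_p/\Z_p$. So for $a\ge a_0m$, the map $\ba_m\circ\delta_m$ gives a $\cG_L$-invariant element
\[
\kappa_m\in\Hom_\nu\bigl(N^\vee(1),\,\cW_a\otimes\Q_p/\Z_p\bigr).
\]

\textbf{Step 1.} Let $Q$ be a finite $\Z_p[\![E]\!]$-module, killed by a power of $p$ and without $E$-torsion. We construct an injection
\begin{equation}\label{eq:whittaker}
\Hom_\nu\bigl(Q^\vee(1),\,\cW_a\otimes\Q_p/\Z_p\bigr)\hookrightarrow W(C^\flat)\otimes_{\Z_p[\![E]\!]}Q,
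\end{equation}
which is natural in $Q$ and compatible with increasing $a$.

Since $Q^\vee$ is divisible by $\nu-1$, Lemma~\ref{lem:W} embeds the left side in $\Hom_\nu(Q^\vee,(W(C^\flat)/\mathcal I_a)\otimes\Q_p/\Z_p)$. For a torsion-free $\Z_p$-module $T$, put
\[
T\hot Q:=\Hom(Q^\vee,T\otimes\Q_p/\Z_p)=\varprojlim_jT\otimes_{\Z_p} Q/E^jQ .
\]
The sequence $0\to\mathcal I_a\hot Q\to W(C^\flat)\hot Q\to(W(C^\flat)/\mathcal I_a)\hot Q\to0$ is exact. The operator $\nu-1$ is bijective on its middle term, because $[\epsilon]^{m_0}-1$ is a unit of $W(C^\flat)$. So the $\nu$-invariants of the last term are isomorphic to the $\nu$-coinvariants of the first.

These coinvariants are $\mathcal I_a\otimes_{\Z_p[\![E]\!]}Q$. Indeed, both functors are right exact, and they agree on $(\Z/p^l)[\![E]\!]$ because $\mathcal I_a/p^l$ is $\mu$-adically complete. Finally, $\mathcal I_a\otimes Q\to W(C^\flat)\otimes Q$ is injective, since $Q$ is an iterated extension of free $\F_p[\![E]\!]$-modules.

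This gives \eqref{eq:whittaker}. If $Q$ has a compatible action of $\cG_L$, the map is equivariant up to a fixed Tate twist, which comes from the choice of the generator $\nu$. We incorporate this twist in the action on the right side.

\textbf{Step 2.} For a small module $Q$, put $\Psi(Q):=W(C^\flat)\otimes_{\Z_p[\![E]\!]}D(Q)$. This is an exact functor. We claim that
\[
\mathcal X:=\varprojlim_l\Psi(N/\fm^lN)^{\cG_L}
\]
is a finite $R$-module.

The space $\Psi(N/\fm N)$ has finite dimension over $C^\flat$. So $\mathbf V:=\bigoplus_l\Psi(\fm^lN/\fm^{l+1}N)$ is a finite module over the noetherian ring $C^\flat\otimes_{\F_p}\gr R$. The invariants of $\cG_L$ in $C^\flat$ form a finite field $k_L$, and the map $C^\flat\otimes_{k_L}\mathbf V^{\cG_L}\to\mathbf V$ is injective. By faithful flatness, $\mathbf V^{\cG_L}$ is finite over $\gr R$.

The kernels of the maps $\mathcal X\to\Psi(N/\fm^lN)$ form a separated filtration of $\mathcal X$, and its graded module embeds in $\mathbf V^{\cG_L}$. As $R$ is complete, the claim follows.

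\textbf{Step 3.} Let $Q_l$ be the image of $N$ in $D(N/\fm^lN)$. By \S\ref{sec:micro}, Step~1 applies to $Q_l$. By Lemma~\ref{lem:inject}, we have $N^\vee=\bigcup_lQ_l^\vee$. Hence the $\cG_L$-invariants of $\Hom_\nu(N^\vee(1),\cW_a\otimes\Q_p/\Z_p)$ embed in $\mathcal X$, $R$-linearly and compatibly with increasing $a$.

By Step~2, finitely many $\kappa_{m_i}$ generate the submodule spanned by all the $\kappa_m$. So for each $m$ we have a relation $\kappa_m=\sum_i\kappa_{m_i}\circ z_{m,i}$, valid for some $a$. Let $y\in\Hom(N,\Q_p)^{G_n}$ be scaled so that its $R[G]$-span consists of $\Z_p$-valued forms and maps into $H^1(Y_n,\Z_p)$. Evaluating the relation at $y/p^r$, we see that the difference of the two sides in the statement lies in $p^r\cW_a$ for every $r$. It is therefore zero.
\end{proof}

\subsection{The torsion theorem}\label{sec:torsion}

\begin{thm}\label{thm:torsion}
For every $d$, the $\Lambda$-module $M^\circ/I_dM^\circ$ is torsion.
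\end{thm}
\begin{proof}
Suppose not, and take $R$ and $N$ from Proposition~\ref{prop:reduction}. Choose one $\iota$ above each embedding $F\to\Qb_p$. Let $s$ bound the number of terms in Proposition~\ref{prop:fg} for these finitely many $\iota$.

\textbf{Step 1.} We find eigenforms for $R$.

There is a nonzero map $N\to\Lambda$. So by Lemma~\ref{lem:tau}, $\Hom_G(N,\tau_\chi)\ne0$ for $\chi$ of any sufficiently large conductor $p^n$. Let $\tau$ be the dual of $\tau_\chi$, and let $U\ne0$ be an eigenspace for $R$ in $\Hom_G(N,\tau_\chi)$. Since $N=R\beta(M^\circ)$, the map $\beta$ embeds $U\otimes\tau$ in the noncongruence part of $H^1(Y_n,\Qb_p)$.

The space $U$ is a representation of $\cG$ with positive Frobenius weights, so $\det U$ has infinite order. If $\HT$ vanished on $U\otimes\tau$ for each $\iota$, then all Hodge--Tate weights of $\det U$ would be zero. By Tate's theorem and class field theory, $\det U$ would then have finite order. So for some $\iota$, the map $\HT$ embeds a copy of $\tau$ in $\mathcal M^\circ$. We identify $\tau$ with its image.

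\textbf{Step 2.} We bound the span of certain $q$-series.

Let $\lambda_i(m)$ be the eigenvalue of $z_{m,i}$ on $U$. For $f\in\tau$, Proposition~\ref{prop:fg} gives $\ba_m(f)=\sum_i\lambda_i(m)\,\ba_{m_i}(\delta_{m_i}\delta_m^{-1}f)$. So for every $j$, the series $\sum_{p\nmid m}a_f(mp^{-j})q^m$ lies in
\[
\mathcal V:=\Bigl\{\ \sum_{p\nmid m}\ \sum_{i=1}^s m\,\lambda_i(m)\,\xi_i(m)\,q^m\ :\ \xi_i\colon\Z/p^{n+1}\to\mathbb C\Bigr\}.
\]
This space has dimension at most $sp^{n+1}$, and it is stable under $q\mapsto\zeta q$ whenever $\zeta^{p^n}=1$.

\textbf{Step 3.} We produce too many elements of $\mathcal V$.

Let $j_0$ be as in Corollary~\ref{cor:indep}, and put $j_1:=j_0+v_p(h)$. Let $j$ run through the positive multiples of $2j_0+2$ which are at most $n-e-j_1$. The element $\nu$ acts on $\tau_\chi$ as a translation of order $p^{n-e-v_p(h)}$. So the sum $\tau_j\subseteq\tau$ of its eigenspaces for the roots of unity of exact order $p^j$ has dimension at least $p^{j-1}$. For $f\in\tau_j$ and $b\in p^{j-n}\Z$ we have
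\[
f(p^jz+hb)=\sum_{p\nmid m}a_f(mp^{-j})\,e^{2\pi imbp^{-j}}q^m\in\mathcal V .
\]
Let $b$ run through representatives of $p^{j-n}\Z/p^{-j_1}\Z$. The matrices $\mat1{hb}01\mat{p^{j/2}}00{p^{-j/2}}$ then satisfy the hypothesis of Corollary~\ref{cor:indep}. So the corresponding translates of the spaces $\tau_j$ are in direct sum. Each $j$ contributes at least $p^{j-1}p^{n-j-j_1}=p^{n-1-j_1}$ to $\dim\mathcal V$.

The number of values of $j$ is therefore at most $sp^{j_1+2}$. This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The curve $X_n$ has $O(p^{2n})$ cusps, and $H^1(X_n,\Qb_p)$ is semisimple by \cite{Fal83}. So it suffices to bound the sum of the subrepresentations of dimension at most $d$. They lie in $\Hom(M^\circ/I_dM^\circ,\Qb_p)^{G_n}$. Now apply Theorem~\ref{thm:torsion} and \eqref{eq:harris}.
\end{proof}

\begin{corollary}\label{cor:unit}
For every $d$, the closure $\overline I_d$ of $I_d$ in $\End_\Lambda(M^\circ)$ contains an element with torsion cokernel.
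\end{corollary}
\begin{proof}
Let $U$ be an irreducible constituent of dimension greater than $d$ of some $\Hom(M^\circ,\Qb_p)^{G_n}$. The image of $I_d$ spans $\End(U)$. So the elements of the compact $\Z_p$-module $\overline I_d$ which are invertible on $U$ form a dense open set. By Baire's theorem, some $a\in\overline I_d$ is invertible on every such $U$. By Theorem~\ref{thm:two}, we have $\dim\Hom(M^\circ/aM^\circ,\Q_p)^{G_n}=O(p^{2n})$. Now apply \eqref{eq:harris}.
\end{proof}

\section{Results in large weight}\label{sec:weight}

\subsection{Differential operators}

Let $\bF$ be the completion of $\Q_p(z)$ for the Gauss norm, and let $\partial=d/dz$. Let $\cD$ be the completion of the skew field of fractions of $\bF[\partial]$ for the Gauss valuation $v$ with $v(p\partial)=0$. Its valuation ring $\cD^\circ$ has uniformiser $p$. Its residue field is the commutative field $\bK=\F_p(z,\xi)$, where $\xi$ is the class of $p\partial$. Let $\cE\subseteq\cD^\circ$ be the $p$-adic completion of $\cO_{\bF}[p^2\partial]$. It acts on $\bF$.

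For an automorphism $a$ of a finite-dimensional $\cD$-vector space, $v(\det a)$ denotes the valuation of the Dieudonn\'e determinant. If $a$ preserves a lattice $\bL$, this is the length of $\bL/a\bL$.

Let $\kappa\in\Z_p$. By Taylor's formula, \eqref{eq:action} with $\chi(t)=t^\kappa$ is given by an element of $1+p\cE$, since $e\ge4$. We obtain a homomorphism $\rho_\kappa\colon\Lambda\to\cE$, with $\rho_\kappa(J)\subseteq p\cE$, which depends continuously on $\kappa$.

The map $\rho_\kappa$ is injective. To see this, take $z_0\in\cO_C$ transcendental over $\Q_p$. The map $g\mapsto g^{-1}z_0$ is injective on $G$, so by Kaplansky's Stone--Weierstrass theorem the functions $g\mapsto(gf)(z_0)$, for polynomials $f$, span a dense subspace of the continuous $C$-valued functions on $G$.

We write $\otimes_\kappa$ for extension of scalars along $\rho_\kappa$.

\begin{lemma}\label{lem:length}
For every finitely generated $\Lambda$-module $Q$ and every integer $k\ge0$,
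\[
\dim\Hom_G(Q,V_k)\le\mathrm{length}_{\cD^\circ}(\cD^\circ\otimes_kQ).
\]
\end{lemma}
\begin{proof}
A basis of $\Hom_G(Q,V_k)$ gives a map $Q\to\bF^w$. Let $\bL$ be the $\cE$-submodule generated by its image. It is bounded, hence finite free over $\cO_\bF$. The subspace $\bF\bL$ is stable under $\partial$, so it is defined by linear equations with constant coefficients. There are no such equations, because the basis elements are independent and the powers of $z$ are independent over the constants.

So the rows of some $g\in\GL_w(\bF)$ form a basis of $\bL$, and $\bL\cong\cE^w/\cE^wP$, where
\[
P=p^2\partial-p^2\partial(g)g^{-1}=g\,(p^2\partial)\,g^{-1}.
\]
Thus $\cD^\circ\otimes_\cE\bL$ has length $v(\det P)=w$. It is a quotient of $\cD^\circ\otimes_kQ$.
\end{proof}

\subsection{Two independent operators}

Fix $\kappa\in\Z_p$ and put $\bM:=\cD\otimes_\kappa M^\circ$. The \emph{rational closure} of $A[1/p]$ in $\End_\cD(\bM)$ is the set of entries of the inverses of those square matrices over $A[1/p]$ which act invertibly. It is a subalgebra containing the image of $A$, and it is closed under taking inverses \cite[\S4.2]{Coh}. Let $\cA$ be its topological closure. This Banach algebra is again closed under taking inverses.

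\begin{prop}\label{prop:xy}
There are $x,y\in\cA$ and a lattice $\bL\subseteq\bM$, stable under both, such that a finite sum $\sum c_{ij}x^iy^j$ is an automorphism of $\bL$ whenever the $c_{ij}\in\Z_p$ are not all divisible by $p$.
\end{prop}
\begin{proof}
\textbf{Step 1.} We reduce to a local ring.

For $a\in\cA$ and large $j$, the Fitting projector of $a$ is $\lim_{t\to0}t(t+a^j)^{-1}$, so it lies in $\cA$. Write $1$ as a sum of orthogonal primitive idempotents $e_i$. Then every element of $e_i\cA e_i$ is nilpotent or invertible. So $e_i\cA e_i$ is local, with a residue skew field $\Delta_i$, and $\cA$ surjects onto a matrix ring over each $\Delta_i$ \cite[\S23]{Lam}.

No $\Delta_i$ embeds in a matrix ring over a field. Otherwise a simple quotient of $\cA$ would satisfy some $S_{2d}$. Its kernel is a maximal ideal, hence closed, so it would contain the image of $\overline I_d$. But this image contains a unit, by Corollary~\ref{cor:unit} and the injectivity of $\rho_\kappa$.

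It suffices to find $x$, $y$ and $\bL$ for each $e_i$ and to add them. So let $\cA'=e_i\cA e_i$ and $\Delta=\Delta_i$, and let $r=\dim e_i\bM$. Put $|b|:=p^{-v(\det b)/r}$ for invertible $b\in\cA'$, and $|b|:=0$ otherwise.

\textbf{Step 2.} We show that a finite set $S\subseteq\cA'$ of elements with $|b|\le1$ preserves a lattice. (Compare the ultrametric estimates for the joint spectral radius in \cite{Bre}.)

First, if $b\in\cA'$ preserves a lattice, then its reduction modulo $p$ is nilpotent or invertible. Indeed, the lattice is the direct sum of a part on which $b$ is topologically nilpotent and a part on which it is invertible. The corresponding projector is $\lim_n(1+(p^{-1}b^{2r})^n)^{-1}$, so it lies in $\cA'$ and must be $0$ or $1$.

Next, write $\varrho(T)$ for the joint spectral radius of a finite set $T$. If $\varrho(T)<p^{1/r}$, then $T$ preserves a lattice. Indeed, there is a norm for which every element of $T$ has operator norm less than $p^{1/r}$. The nonzero values of this norm lie in at most $r$ cosets of $p^{\Z}$. So they avoid some interval $(\gamma,\gamma p^{1/r})$, and the closed ball of radius $\gamma$ is stable.

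Now suppose that $\varrho(S)>1$. By Dirichlet's theorem there are $n,l\ge1$ such that $T:=p^lS^n$ satisfies $p^{-1/r}<\varrho(T)<p^{1/r}$. So $T$ preserves a lattice. Every product $b$ of elements of $T$ has $|b|<1$, hence nilpotent reduction. By Levitzki's theorem, all products of $r$ elements of $T$ vanish modulo $p$. This gives $\varrho(T)\le p^{-1/r}$, a contradiction. Hence $\varrho(S)\le1$, and $S$ preserves a lattice.

\textbf{Step 3.} We examine the residue ring.

By Step~2, $|b|\le1$ implies $|1+b|\le1$. So $|\cdot|$ is a discrete ultrametric absolute value on $\Delta$. Let $\overline\Delta$ be its residue skew field. By Step~2 again, every finitely generated subring of $\overline\Delta$ is a subquotient of $\mathrm M_r(\bK)$. So $\overline\Delta$ satisfies $S_{2r}$, and by Kaplansky's theorem it is finite over its centre $Z$.

If $Z$ contains two algebraically independent elements, let $x,y\in\cA'$ lift them, and let $\bL$ be a lattice which both preserve. Then $|\sum c_{ij}x^iy^j|=1$ for all $c_{ij}$ as in the statement, and we are done.

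Suppose instead that $Z$ is algebraic over $Z_0=\F_p(\bar x)$, where $\bar x\in Z$ is either transcendental or zero, and let $x\in\cA'$ lift $\bar x$. Let $Z'\subseteq Z$ be a finite extension of $Z_0$. Choose a lattice stable under $x$ and under lifts of generators of $Z'$, and take a simple subquotient of its reduction. In the ring generated by these lifts, the elements with $|b|<1$ act on the reduction through a nil ideal, so they kill this subquotient. The other elements act invertibly. Hence $Z'$ embeds in an extension $\bK'$ of $\bK$ of degree at most $r$.

This embedding sends $\bar x$ to an eigenvalue $\alpha$ of the reduction of $x$. By the Brauer--Nesbitt argument, these eigenvalues do not depend on the lattice. For each of them, fix a transcendence basis $T_\alpha$ of $\bK(\alpha)$ over $\F_p(\alpha)$. Then
\[
[Z':Z_0]\le[\bK':\F_p(\alpha,T_\alpha)]\le r\,[\bK(\alpha):\F_p(\alpha,T_\alpha)] .
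\]
This bound does not depend on $Z'$, so $\overline\Delta$ is finite over $Z_0$.

The completion of $\Delta$ is then a finite-dimensional left vector space over the closure of the commutative field $\Q_p(x)$. Right multiplication, followed by transposition, embeds $\Delta$ in a matrix ring over this field. This contradicts Step~1.
\end{proof}

\subsection{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By facts (b) and (d) of \S\ref{sec:homology}, it suffices to treat nonzero $\cG$-stable subspaces $W\subseteq\Hom_G(M^\circ,V_k)$. As $\Z_p$ is compact, we may restrict $k$ to a small neighbourhood of a fixed $\kappa\in\Z_p$. All implied constants below are uniform on this neighbourhood.

Fix a free submodule $\Lambda^r\subseteq M^\circ$ of full rank. It identifies every $\cD\otimes_kM^\circ$ with $\cD^r$, and each element of $A$ acts by a matrix which is continuous in $k\in\Z_p$. The torsion submodule of $\cD^\circ\otimes_kM^\circ$ embeds in $\cD^\circ\otimes_k(M^\circ/\Lambda^r)$. Its length is therefore bounded, since $v(\rho_k(\lambda))$ is locally constant in $k$ for each nonzero $\lambda\in\Lambda$.

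Take $x$, $y$ and $\bL$ from Proposition~\ref{prop:xy}. Its conclusion only depends on $x$ and $y$ modulo $p\End(\bL)$. So we may assume that $x$ and $y$ are two entries of $\bu^{-1}$, for one square matrix $\bu$ over $A[1/p]$. For $k$ near $\kappa$ and small $t\in\Q_p$, the matrix $\bu+t$ is invertible at $k$, the number $v(\det(\bu+t))$ is constant, and the same two entries of $(\bu+t)^{-1}$ satisfy the conclusion of Proposition~\ref{prop:xy}.

Let $A_W$ be the quotient of $A[1/p]$ which acts faithfully on $W$, and put $n:=\lfloor\sqrt{\dim A_W}\rfloor\geq1$. Choose a small $t$ for which $\bu+t$ is also invertible over $A_W$. Let $\tilde x,\tilde y\in A_W$ be the same two entries of its inverse. Since $(n+1)^2>\dim A_W$, there is a relation
\[
\sum_{0\le i,j\le n}c_{ij}\,\tilde x^i\tilde y^j=0,
\]
where the $c_{ij}\in\Z_p$ are not all divisible by $p$.

One can evaluate $\sum c_{ij}x^iy^j$ on a vector by applying $y$ to it $n$ times and then using Horner's rule in $x$. Each of these $2n$ steps solves one linear system with matrix $\bu+t$. Writing the steps as a single system gives a square matrix over $A[1/p]$,
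\[
P=\begin{pmatrix}U&*\\ *&c_{00}\end{pmatrix},
\]
of size $O(n)$ and with bounded denominators. Here $U$ is block triangular with $2n$ diagonal blocks $\bu+t$. Over any ring in which $\bu+t$ is invertible, the Schur complement of $U$ is $\sum c_{ij}x^iy^j$, where $x$ and $y$ now denote the two chosen entries of $(\bu+t)^{-1}$.

Multiply $P$ by a fixed power of $p$ to clear its denominators, and let $Q$ be its cokernel on the corresponding power of $M^\circ$. Over $A_W$ the Schur complement is zero, so $\dim\Hom_G(Q,V_k)\ge\dim W$. On $\cD\otimes_kM^\circ$ the Schur complement is an automorphism of $\bL$, so $v(\det P)=O(n)$. Together with the bound on torsion, this shows that $\cD^\circ\otimes_kQ$ has length $O(n)$. By Lemma~\ref{lem:length},
\[
\dim W=O(n)=O\bigl(\sqrt{\dim A_W}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The sum in question descends to a subrepresentation $W$ over $\Q_p$. Over $\Qb_p$ it has a basis of vectors each of which generates a representation of dimension at most $d$. Hence $c(\dim W)^2\le\dim A_W\le d\dim W$.

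(ii) Let $d_1\le\dots\le d_s$ be the dimensions of the terms, and put $\Sigma_j=d_1+\dots+d_j$. By (i) we have $c\,\Sigma_j\le d_j$, so $\Sigma_{j-1}\le(1-c)\Sigma_j$. As $\Sigma_1\ge1$ and $\Sigma_s=O(k)$, we get $s=O(\log k)$.
\end{proof}

\end{document}
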